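\documentclass{article}

\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[dvipsnames]{xcolor}
\usepackage[colorlinks=true,allcolors=Maroon]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}{Result}

\newcommand{\cls}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\Pc}{\cls{P}}
\newcommand{\BPP}{\cls{BPP}}
\newcommand{\BQP}{\cls{BQP}}
\newcommand{\PP}{\cls{PP}}
\newcommand{\AWPP}{\cls{AWPP}}
\newcommand{\GapP}{\cls{GapP}}
\newcommand{\QCPH}{\cls{QCPH}}
\newcommand{\PSPACE}{\cls{PSPACE}}
\newcommand{\PrBQP}{\cls{PromiseBQP}}
\newcommand{\PrBPP}{\cls{PromiseBPP}}
\newcommand{\PrPpoly}[1]{\ensuremath{\mathsf{PromiseP}^{#1}_{\mathrm{/poly}}}}
\newcommand{\BPPP}{\ensuremath{\mathsf{BP}\cdot\mathsf{PP}}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
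\newcommand{\rt}{\mathrm{root}}
\newcommand{\addr}{\mathrm{addr}}

\title{Keeping promises with less machinery:\\
Short proofs of an oracle separation and a Toda-type bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A promise problem leaves some inputs unspecified, so an argument about languages
may have no counterpart for promise classes. Miloschewsky, Podder and Rudolph
recently proved two theorems on this theme. We give simpler proofs of both.

The first theorem provides an oracle $O$ with
\[
  \Pc^O=\BQP^O=\AWPP^O
  \qquad\text{and}\qquad
  \PrBQP^O\not\subseteq\PrPpoly{O}.
\]
We build $O$ by finite extensions. A short counting argument about Simon's
problem takes the place of the direct product theorem, and no theory of generic
oracles is needed.

The second theorem bounds the Quantum-Classical Polynomial Hierarchy,
\[
  \QCPH\subseteq\BPPP\subseteq\PrBPP^{\PP}.
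\]
We obtain it from one recursively defined polynomial and the isolation lemma,
without using promise oracles or intermediate complexity classes.
\end{abstract}

\section{Introduction}

An algorithm for a promise problem must be right on the yes and no instances and
may do anything elsewhere~\cite{ESY84}. For bounded-error classes this freedom
matters in two ways. A machine that decides a language must keep its probability
gap on every input, so a collapse of language classes can rest on a property that
promise machines lack. Also, a quantifier ranging over witnesses may meet many on
which the verifier has no gap, which obstructs the usual counting arguments.

Miloschewsky, Podder and Rudolph~\cite{MPR26} proved a theorem about each of
these effects. Their first result separates the quantum and classical promise
classes in a world where the language classes agree. Their second is a version of
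Toda's theorem~\cite{Tod91} for a quantum verifier. We know of no other proof of
either statement.

\subsection{Our results}

We reprove both theorems at full strength. No lemma of~\cite{MPR26} is used, and
the standard facts that we cite are stated in Section~\ref{sec:prelim}. The two
proofs can be read independently. We start with the separation.

\begin{result}[Theorem~\ref{thm:oracle}; Result~1 of~\cite{MPR26}]\label{res:oracle}
For some oracle $O$,
\[
  \Pc^O=\BPP^O=\BQP^O=\AWPP^O
  \qquad\text{and}\qquad
  \PrBQP^O\not\subseteq\PrPpoly{O}.
\]
\end{result}

In particular $\PrBPP^O\neq\PrBQP^O$. The original proof stores instances of
Simon's problem~\cite{Sim97} in a Cohen generic set and takes the collapse from
Fenner, Fortnow, Kurtz and Li~\cite{FFKL03}. It defeats advice by feeding an
average-case lower bound for Simon's problem into Drucker's direct product
theorem~\cite{Dru12}.

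We keep Simon's problem and replace the last two tools by one inequality. Every
short query transcript is at least half as likely when \emph{all} the instances
are periodic as it is under any other pattern of answers. Summing this inequality
over the patterns shows that $a$ bits of advice cannot handle $a+2$ instances. The
one-sided comparison is an example of what Chen~\cite{Che16} calls almost $k$-wise
domination. He proved it for the collision problem and used it against
$\cls{BPP_{path}}$, building on Aaronson's almost $k$-wise
independence~\cite{Aar10}. The strategy of beating advice with many instances
appears in~\cite{Aar05} as well as~\cite{MPR26}. The collapse argument is not new
either. It is that of~\cite{FFKL03}, in the tradition of Blum and
Impagliazzo~\cite{BI87}, and we include a full proof so that genericity can be
dropped.

Next, we turn to \QCPH{}, which was introduced in~\cite{GSS22} with the upper
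bound $\Pc^{\PP^{\PP}}$.

\begin{result}[Theorem~\ref{thm:toda}; Result~2 of~\cite{MPR26}]\label{res:toda}
$\QCPH\subseteq\BPPP\subseteq\PrBPP^{\PP}$.
\end{result}

The proof in~\cite{MPR26} hashes nested sets of witnesses to reach an unambiguous
hierarchy with loose oracle access, using lemmas of Hirsch and
Sokolov~\cite{HS15} to reorder the oracles. It then arithmetizes that hierarchy,
moves the randomness into the input, and removes a quantum oracle by averaging
over its completions.

We instead add a random linear function to the values of the witnesses. This
typically puts one witness ahead of all others by a margin. A threshold placed
inside the margin is far from \emph{every} witness, so all the threshold tests
made there have definite outcomes, and they sum to exactly $1$. This gives a
vanishing factor in a product, and the remaining factors no longer matter.

The isolation lemma is due to Mulmuley, Vazirani and Vazirani~\cite{MVV87}, and
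margins of this kind are the winner gaps of Beier and V\"ocking~\cite{BV06}. Our
product is modelled on the probabilistic polynomials of~\cite{BRS91,Tar93}. As
in~\cite{MPR26}, we use finer thresholds for inner quantifiers. As
in~\cite{FR99,MPR26}, we amplify the quantum verifier last.

\subsection{Discussion}

The statements above belong to~\cite{MPR26}; our contribution is the shorter
route to them. We do not revisit the lowness results of that paper or its results
on $\cls{PromiseAWPP}$. Its question of whether \QCPH{} can be solved in
$\Pc^{\PP}$ also remains open. Our polynomial can be exponentially large on a bad
seed, so averaging it over the seeds does not remove the randomness.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and identify a set with its indicator function. The
join of two sets of strings is $B\oplus G=\{0y:y\in B\}\cup\{1y:y\in G\}$. Quantum
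circuits consist of Hadamard and Toffoli gates, as in~\cite{MPR26}.

\subsection{Complexity classes}

\begin{definition}
A promise problem is in \QCPH{} if there are a constant $i$ and a uniform
polynomial-time quantum verifier $V$, taking $i$ classical witnesses of polynomial
length, for which the alternating optimum
\[
  \max_{w_1}\min_{w_2}\max_{w_3}\cdots\ \Pr[V(x,w_1,\dots,w_i)=1]
\]
is at least $2/3$ on yes instances $x$ and at most $1/3$ on no instances.
\end{definition}

A \GapP{} function has the form $g(x)=\sum_y M(x,y)$, where $y$ ranges over the
strings of some polynomial length and each \emph{branch} $M(x,y)\in\{-1,0,1\}$ is
computed in deterministic polynomial time. Relative to an oracle, the branches may
make queries. The class \PP{} consists of the languages $\{x:g(x)>0\}$ with
$g\in\GapP$. A \emph{normalized gap} is a function $g(x)/2^{e(|x|)}$ with
$g\in\GapP$ and $e$ a polynomial. A language is in \AWPP{} if some normalized gap
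lies in $[2/3,1]$ on its members and in $[0,1/3]$ on all other strings.

A promise problem is in \BPPP{} if there is a language $C\in\PP$ such that, for
each promised input $x$ and a uniform seed $s$ of polynomial length, the bit
$C(x,s)$ is the right answer with probability at least $2/3$. It is in
$\PrPpoly{}$ if a deterministic polynomial-time machine solves it given an advice
string of at most polynomial length that depends only on $|x|$.

\subsection{Standard tools}

Besides Hoeffding's inequality and the fact that games of polynomial length can be
solved in polynomial space, we use the following.

\begin{lemma}[\cite{FFK94,FR99,Fen03}]\label{lem:gap}
The acceptance probability of a polynomial-time uniform quantum circuit family is
a normalized gap. Normalized gaps are closed under $F\mapsto1-F$, polynomial-time
substitution, uniform sums of exponentially many terms, and uniform products of
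polynomially many factors. Also, $\BQP^O\subseteq\AWPP^O$ for every oracle $O$.
\end{lemma}

The closure properties are those of \GapP{}, applied after passing to a common
denominator.

\begin{theorem}[\cite{NS94,BBC01}]\label{thm:degree}
There is an integer $C_0$ with the following property. If a real polynomial of
degree at most $t$ is within $1/3$ of a total Boolean function $F$ on every input,
then $F$ has a deterministic decision tree of depth at most $C_0t^6$.
\end{theorem}

Call $f:\bits^n\to\bits^n$ \emph{periodic} if, for some $s\neq0^n$, we have
$f(u)=f(u')$ exactly when $u\oplus u'\in\{0^n,s\}$. A \emph{Simon instance} is a
periodic function (type $0$) or a permutation (type $1$).

\begin{theorem}[\cite{Sim97}]\label{thm:simon}
Given oracle access to a Simon instance, a quantum algorithm finds its type with
error at most $1/3$ in time polynomial in $n$.
\end{theorem}

\section{Toda's theorem with a quantum verifier}\label{sec:toda}

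In this section we prove Result~\ref{res:toda}. We first isolate a witness, then
turn the quantifiers into a polynomial, and finally evaluate that polynomial in
\PP{}.

\subsection{Isolation with a margin}

Given $a:\bits^m\to\mathbb R$ and a vector $r$, the \emph{score} of $w$ is
$a(w)-\ip rw$. We say that $r$ \emph{isolates} $a$ if one string outscores every
other string by at least $3$.

\begin{lemma}[After~\cite{MVV87,BV06}]\label{lem:isolate}
For every $a:\bits^m\to\mathbb R$, a uniform $r\in[16m]^m$ isolates $a$ with
probability at least $1/2$.
\end{lemma}
\begin{proof}
Let $\Delta_j$ be the best score among strings with $w_j=0$ minus the best score
among strings with $w_j=1$. Once the other coordinates of $r$ are fixed,
$\Delta_j$ equals $r_j$ plus a constant. So $|\Delta_j|<3$ for at most six values
of $r_j$. Except with probability $6m/16m<1/2$, we therefore have
$|\Delta_j|\ge3$ for all $j$. In that case a best string outscores every other
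string by at least $3$, because the two differ in some coordinate.
\end{proof}

\subsection{From quantifiers to a polynomial}

Fix a problem in \QCPH{}, its verifier $V$, and an input $x$. By adding witnesses
and witness bits that $V$ ignores, we may assume that the optimum has the form
$\min\max\cdots\min\max$ with a constant even number $d\ge2$ of witnesses, each of
length $m$, where $m$ is a power of two. Set
\[
  c=16m^2+1,\qquad R=3c^d,\qquad K=md+2 .
\]
All three are polynomially bounded in $|x|$.

Consider the tree whose nodes are the sequences of at most $d$ witnesses. A leaf
$z$ is a full sequence and has height $0$. Let $p(z)=\Pr[V(x,z)=1]$, and give each
leaf $z$ and each internal node $u$ a value in $[-R,R]$ by
\[
  v(z)=R\,(2p(z)-1),\qquad v(u)=-\max_{w}v(uw).
\]
Two steps of this rule give $v(u)=\min_w\max_{w'}v(uww')$. Hence
\begin{equation}\label{eq:root}
  v(\rt)\ge c^d\ \text{ on yes instances},\qquad
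  v(\rt)\le-c^d\ \text{ on no instances}.
\end{equation}

The seed $s$ consists of independent uniform vectors $r_1,\dots,r_K\in[16m]^m$. It
is \emph{good} if, for every $h\ge0$ and every node $u$ of height $h+1$, some
$r_\ell$ isolates the function $w\mapsto v(uw)/c^h$. There are fewer than $2^{md}$
internal nodes. By Lemma~\ref{lem:isolate}, the seed is good with probability at
least $1-2^{md-K}=3/4$.

For each node $u$ and integer $\theta\in[-2R,2R]$ we define a polynomial
$T_{u,\theta}$, meant to test whether $v(u)$ is above $\theta$. At a leaf,
$T_{z,\theta}$ is a variable $X_{z,\theta}$. At a node of height $h+1$,
\begin{equation}\label{eq:poly}
  T_{u,\theta}=\prod_{\ell=1}^{K}\ \prod_{t=-\theta}^{R}
  \Bigl(1-\sum_{w\in\bits^m}T_{uw,\;t+c^h\ip{r_\ell}{w}}\Bigr),
\end{equation}
where an empty product is $1$. The thresholds on the right stay in $[-2R,2R]$,
since $0\le c^h\ip{r_\ell}{w}\le16m^2c^h\le R$.

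An assignment of real numbers to the variables is \emph{correct at} a node $u$ of
height $h$ if, for every $\theta$,
\[
  v(u)\ge\theta+c^h\implies T_{u,\theta}=1,\qquad
  v(u)\le\theta-c^h\implies T_{u,\theta}=0 .
\]
Nothing is required at the thresholds in between.

\begin{lemma}\label{lem:correct}
For a good seed, an assignment that is correct at all leaves is correct at all
nodes.
\end{lemma}
\begin{proof}
Suppose that the assignment is correct at the children of a node $u$ of height
$h+1$. Write $\gamma=c^h$ and $M=\max_wv(uw)=-v(u)$.

Assume first that $v(u)\ge\theta+c\gamma$. Then $v(uw)\le M\le t-\gamma$ for all
$w$ and all $t\ge-\theta$. As $\ip{r_\ell}{w}\ge0$, every summand
in~\eqref{eq:poly} is $0$, and so $T_{u,\theta}=1$.

Assume next that $v(u)\le\theta-c\gamma$. Take an $r=r_\ell$ that isolates
$w\mapsto v(uw)/\gamma$. Let $S$ be the maximum of $v(uw)-\gamma\ip rw$, attained
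at $w^*$. Then
\[
  R\ \ge\ S\ \ge\ M-16m^2\gamma\ \ge\ -\theta+\gamma ,
\]
so the integer $t=\lfloor S\rfloor-\gamma$ lies in $[-\theta,R]$. For this $t$,
\[
  v(uw^*)-\gamma\ip{r}{w^*}=S\ge t+\gamma,\qquad
  v(uw)-\gamma\ip rw\le S-3\gamma\le t-\gamma\quad(w\neq w^*).
\]
In the factor of~\eqref{eq:poly} indexed by $(\ell,t)$, the summand for $w^*$ is
therefore $1$ and all other summands are $0$. That factor vanishes, and so
$T_{u,\theta}=0$.
\end{proof}

\subsection{Evaluating the polynomial}

\begin{theorem}\label{thm:toda}
$\QCPH\subseteq\BPPP\subseteq\PrBPP^{\PP}$.
\end{theorem}
\begin{proof}
The second inclusion takes one oracle query. For the first, keep the notation
above and let $T=T_{\rt,0}$.

The product~\eqref{eq:poly} has at most $J=K(3R+1)$ factors, so $T$ has degree at
most $J^d$. At height $h$, the absolute values of the coefficients sum to at most
$2^{b_h}$, where $b_0=0$ and $b_{h+1}=J(m+1+b_h)$. Since $d$ is constant, $b_d$ is
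polynomially bounded. Put $\varepsilon=1/(3J^d2^{b_d})$. If each variable moves by
at most $\varepsilon$ within $[0,1]$, then each monomial moves by at most
$J^d\varepsilon$, and so $T$ moves by at most $1/3$.

Let $Y_{z,\theta}$ be the acceptance probability of the following polynomial-size
circuit. It runs $V(x,z)$ independently $N=2R^2\lceil\log_2(1/\varepsilon)\rceil$
times, and accepts if the fraction $\hat p$ of accepting runs satisfies
$R(2\hat p-1)\ge\theta$. By Hoeffding's inequality, $Y_{z,\theta}$ is within
$e^{-N/(2R^2)}\le\varepsilon$ of $1$ when $v(z)\ge\theta+1$, and within
$\varepsilon$ of $0$ when $v(z)\le\theta-1$. Round it to $1$ or $0$ in these two
cases and leave it unchanged otherwise. The resulting assignment $Y^*$ is correct
at all leaves, and $|T(Y)-T(Y^*)|\le1/3$.

For a good seed, Lemma~\ref{lem:correct} and~\eqref{eq:root} show that $T(Y^*)$ is
$1$ on yes instances and $0$ on no instances. So for each promised $x$, the
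language
\[
  C=\{(x,s):T(Y)>1/2\}
\]
gives the right answer on at least $3/4$ of the seeds. Finally, $Y_{z,\theta}$ is a
normalized gap as a function of $(x,z,\theta)$. Applying Lemma~\ref{lem:gap}
to~\eqref{eq:poly} once for each of the $d$ levels shows that $T(Y)$ is a
normalized gap $g/2^e$ as a function of $(x,s)$. Membership in $C$ means
$2g-2^e>0$, so $C\in\PP$.
\end{proof}

\section{Separating promise problems while languages collapse}\label{sec:oracle}

In this section we prove Result~\ref{res:oracle}. Our oracle is $B\oplus G$, where
$B$ is a fixed \PSPACE-complete language and $G$ is built in stages. We need one
lemma for the separation and one for the collapse.

\subsection{Simon's problem against advice}

\begin{lemma}\label{lem:advice}
Let $n,k,q\ge1$ with $q^2\le2^n$. Let $\mathcal T$ be a collection of fewer than
$2^{k-1}$ deterministic algorithms, each of which makes at most $q$ queries to
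functions $f_1,\dots,f_k:\bits^n\to\bits^n$ and outputs $k$ bits. Then there are
Simon instances $f_1,\dots,f_k$ on which no member of $\mathcal T$ outputs the
vector of their types.
\end{lemma}
\begin{proof}
Draw a uniform permutation $\pi$ of $\bits^n$ and an independent uniform
$s\neq0^n$. Use $\pi$ as the random instance of type $1$, and
$u\mapsto\pi(\min\{u,u\oplus s\})$ as the random instance of type $0$, with the
minimum taken lexicographically. For $b\in\bits^k$, let $\Pr_b$ refer to $k$
independent random instances of types $b_1,\dots,b_k$.

Fix $j\le q$ distinct points. Except with probability $\binom j2/(2^n-1)$, no two
of them differ by $s$. For each such $s$, the type $0$ instance evaluates $\pi$ at
$j$ distinct points, so its $j$ values are distributed exactly as those of the
type $1$ instance.

Now let $E$ be an event that prescribes the answers to at most $q$ distinct
queries, $q_i$ of them to $f_i$. By the previous paragraph and independence, every
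$b$ satisfies
\[
  \Pr\nolimits_{0^k}[E]
  \ \ge\ \Pr\nolimits_b[E]\prod_{i=1}^k\Bigl(1-\frac{\binom{q_i}2}{2^n-1}\Bigr)
  \ \ge\ \Pr\nolimits_b[E]\Bigl(1-\frac{\binom q2}{2^n-1}\Bigr)
  \ \ge\ \tfrac12\Pr\nolimits_b[E].
\]
The event that an algorithm $T\in\mathcal T$ outputs $b$ is a disjoint union of
such events, one for each transcript leading to that output. So the same
inequality holds for it.

If the lemma were false, then for every $b$ we would have
\[
  1\ \le\ \sum_{T\in\mathcal T}\Pr\nolimits_b[T\text{ outputs }b]
   \ \le\ 2\sum_{T\in\mathcal T}\Pr\nolimits_{0^k}[T\text{ outputs }b].
\]
Summing over $b$ gives $2^k\le2|\mathcal T|$, a contradiction.
\end{proof}

\subsection{Machines that keep their promise}

A \emph{condition} $\sigma$ assigns bits to finitely many strings, and a set
\emph{extends} $\sigma$ if it agrees with these bits. A \emph{gap machine} $N$ is
an oracle machine for a normalized gap whose branches are clocked by a polynomial
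$t$. We write $N^G(x)$ for its value with oracle $B\oplus G$, and call $N$
\emph{valid on} $(x,G)$ if $N^G(x)\in[0,1/3]\cup[2/3,1]$.

\begin{lemma}[After~\cite{FFKL03}]\label{lem:collapse}
Suppose that $N$ is valid on $(x,G)$ for every $x$ and every $G$ extending
$\sigma$. Then, for every such $G$, the language $\{x:N^G(x)\ge2/3\}$ is in
$\Pc^{B\oplus G}$.
\end{lemma}
\begin{proof}
Fix $x$, let $t=t(|x|)$, and let $U$ be the set of strings of length at most $t$
that $\sigma$ leaves unassigned. For $Z\subseteq U$, let $F(Z)=1$ if
$N^{\sigma^{-1}(1)\cup Z}(x)\ge2/3$, and $F(Z)=0$ otherwise. We must compute
$F(G\cap U)$. Each branch reads at most $t$ bits of $Z$, so the value of $N$ is a
polynomial of degree at most $t$ in these bits. By validity it is within $1/3$ of
$F$ everywhere. Theorem~\ref{thm:degree} gives $F$ a decision tree of depth at
most $D=C_0t^6$.

To compute $F$ efficiently, consider the following game. A solver asks about at
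most $D$ elements of $U$, one at a time, and an adversary answers each with a bit.
The solver then announces a bit. The adversary wins if it can list a set
$Z\subseteq U$ of size at most $2D$ that agrees with its answers and for which
$F(Z)$ differs from the announced bit. The decision tree is a winning strategy for
the solver. The game has polynomial length, and $F(Z)$ is computable from $x$ and
the list in polynomial space. So the moves of some winning strategy are computable
in polynomial space, and hence in polynomial time with oracle $B$.

Play this strategy, answering its questions according to $G$. Let $Z$ consist of
the elements of $G\cap U$ that are queried either in this play or by the decision
tree on input $G\cap U$. Then $Z$ is a legal last move, so the announced bit is
$F(Z)$. The tree follows the same path on $Z$ as on $G\cap U$, so this bit equals
$F(G\cap U)$.
\end{proof}

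\subsection{The oracle}

For $n\ge1$, $x,u\in\bits^n$ and $j\in[n]$, let $\addr(x,u,j)$ be an injective
polynomial-time encoding of length at least $n$. A set $G$ stores one function
$f_x^G:\bits^n\to\bits^n$ for each $x$: the $j$th bit of $f_x^G(u)$ is
$G(\addr(x,u,j))$. As in~\cite{MPR26}, let $\Gamma^G$ be the promise problem whose
yes instances are the $x$ with $f_x^G$ a permutation and whose no instances are
the $x$ with $f_x^G$ periodic. By Theorem~\ref{thm:simon},
$\Gamma^G\in\PrBQP^{B\oplus G}$ for every $G$.

\begin{theorem}\label{thm:oracle}
There is an oracle $O$ such that
\[
  \Pc^O=\BPP^O=\BQP^O=\AWPP^O,\qquad
  \PrBPP^O\subseteq\PrPpoly{O},\qquad
  \PrBQP^O\not\subseteq\PrPpoly{O}.
\]
\end{theorem}
\begin{proof}
An \emph{advice machine} is a deterministic oracle machine $M$ with polynomials
$a$ and $t\ge1$. On inputs of length $n$ it takes at most $a(n)$ bits of advice
and is clocked to output a bit within $t(n)$ steps. List all gap machines and all
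advice machines in one sequence. Start with the empty condition $\sigma$, and
treat the machines in order.

\medskip\noindent\emph{A gap machine $N$ with clock $t$.} If $N$ is invalid on some
$(x,H)$ with $H$ extending $\sigma$, enlarge $\sigma$ to agree with $H$ on all
strings of length at most $t(|x|)$. Then $N$ is invalid on $x$ for every extension
of the new condition. Otherwise, leave $\sigma$ unchanged.

\medskip\noindent\emph{An advice machine $(M,a,t)$.} Choose $n\ge1$ greater than the
length of every string assigned by $\sigma$, and so large that $k=a(n)+2$ and
$q=k\,t(n)$ satisfy $q^2\le2^n$. Pick distinct $x_1,\dots,x_k\in\bits^n$. For a
tuple $f=(f_1,\dots,f_k)$, let $H_f$ be the set that extends $\sigma$, stores $f_i$
at $x_i$, and is $0$ elsewhere.

For each advice string, running $M^{B\oplus H_f}$ on $x_1,\dots,x_k$ is a
deterministic algorithm with at most $q$ queries to $f$. There are fewer than
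$2^{a(n)+1}=2^{k-1}$ advice strings. By Lemma~\ref{lem:advice}, there is a tuple
$f$ of Simon instances for which every advice string leads to an error on some
$x_i$. Enlarge $\sigma$ to agree with $H_f$ on all addresses belonging to
$x_1,\dots,x_k$ and on all strings of length at most $t(n)$. This preserves both
the instances and the errors.

\medskip
Let $G$ be the set of strings that are ever assigned $1$, and put $O=B\oplus G$.
The set $G$ extends every condition in the construction. No advice machine solves
$\Gamma^G$, so $\PrBQP^O\not\subseteq\PrPpoly{O}$.

If a gap machine $N$ witnesses $L\in\AWPP^O$, then it is valid on $(x,G)$ for all
$x$. At its stage we were therefore in the second case, and
Lemma~\ref{lem:collapse} gives $L\in\Pc^O$. Together with
$\Pc^O\subseteq\BPP^O\subseteq\BQP^O\subseteq\AWPP^O$, this proves the equalities.

The remaining inclusion holds for every oracle by Adleman's
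argument~\cite{Adl78}. Reduce the error below $2^{-n}$, and take as advice a
random string that works for all promised inputs of length $n$.
\end{proof}

\end{document}
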